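\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hW}{\widehat W}
\newcommand{\pd}{\partial}

\begin{document}

\title{Every closed 4-manifold has an asymmetric trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a closed oriented 4-manifold $X$ acts on the isotopy classes of trisections of $X$, and diffeomorphisms supported in a 1-handlebody act trivially. We prove that every $X$ has a trisection whose stabilizer is generated by these diffeomorphisms. This determines which 4-manifolds have trisections that are diffeomorphic but not isotopic. In particular, $\CP^2$ and $S^2\times S^2$ have such pairs, and the K3 surface has an infinite family. We also obtain trisections that are diffeomorphic and topologically isotopic but not smoothly isotopic. The proof uses the curve complex and an open book whose monodromy becomes periodic when the page is capped off.
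\end{abstract}

\maketitle

\section{Introduction}

Decompositions of a manifold can be compared up to diffeomorphism or up to isotopy, and the difference is governed by their symmetries. In dimension three, the curve complex controls these symmetries: a Heegaard splitting of large distance has only finitely many~\cite{Nam}. In dimension four, the corresponding decompositions are the trisections of Gay and Kirby, who showed that any two trisections of a 4-manifold become isotopic after stabilization~\cite{GK}. The first examples in which stabilization is needed are due to Islambouli, who proved

\begin{theorem}\cite{Isl}
For every $k\geq 2$, there are 4-manifolds with non-diffeomorphic $(3k;k,k,k)$-trisections of minimal genus.
\end{theorem}

Islambouli's invariants are Nielsen classes of generators of the fundamental group. They also separate a trisection $\T$ from its image under a diffeomorphism $\Psi$ when $\Psi$ moves one of these classes, but they carry no information for simply-connected manifolds. Heegaard distance does not apply directly either, since the three Heegaard splittings in a trisection are standard. The first part of the next question is a problem from the K3 list~\cite{BKR}, which we quote from memory.

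\begin{question}\label{q:main}
Can two trisections of a 4-manifold be diffeomorphic but not isotopic? For which 4-manifolds does this happen, and does it happen for simply-connected ones?
\end{question}

We answer Question~\ref{q:main} for all closed oriented 4-manifolds. Let $\Mod(X)=\pi_0\mathrm{Diff}^+(X)$, and let $\N(X)$ be the normal subgroup generated by the diffeomorphisms that are supported in an embedded copy of $\natural^k(S^1\times B^3)$, for some $k\ge0$. If $X$ is simply-connected, these are the diffeomorphisms supported in a 4-ball. The group $\N(X)$ fixes every trisection up to isotopy (Lemma~\ref{lem:N}). We call $\T$ \emph{asymmetric} if the stabilizer of its isotopy class in $\Mod(X)$ is exactly $\N(X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, connected, oriented, smooth 4-manifold. For every sufficiently large $g$, the manifold $X$ has an asymmetric $(6g;\,2g,\,g+2-\chi(X),\,3g)$-trisection.
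\end{theorem}

Thus $\Mod(X)/\N(X)$ acts freely and transitively on the isotopy classes of trisections diffeomorphic to this one.

\begin{corollary}\label{cor:iff}
The manifold $X$ has diffeomorphic, non-isotopic trisections if and only if $\Mod(X)\neq\N(X)$. In particular, $\CP^2$ and $S^2\times S^2$ have such trisections, while $\CP^2\#^2\overline{\CP}{}^2$ and the K3 surface have infinitely many that are pairwise diffeomorphic and pairwise non-isotopic.
\end{corollary}

Theorem~\ref{thm:main} also applies to exotic diffeomorphisms, first found by Ruberman~\cite{Rub}. Combining it with work of Baraglia~\cite{Bar} gives

\begin{corollary}\label{cor:exotic}
There is a simply-connected 4-manifold with infinitely many trisections that are pairwise diffeomorphic and topologically isotopic, no two of which are smoothly isotopic.
\end{corollary}

In our trisections, two of the handlebodies are the halves of an open book, and the binding bounds a disk in the third. Compressing along this disk leaves two copies of a handlebody $V$. The monodromy of the open book nearly fixes only a bounded part of the curve complex of the page, but it has order three once the page is capped off. The capped monodromy therefore has a large centralizer, which we use to move the meridians of $V$ far from that bounded part without changing the 4-manifold. Every symmetry must then preserve the binding, and the theorem follows.

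\begin{remark}
The closest earlier construction is that of Meier and Zupan~\cite{MZ}, who trisect homotopy 4-spheres using a fibered knot and a handlebody over which its closed monodromy extends. Building on Scharlemann~\cite{Sch}, they vary the handlebody by maps commuting with a periodic closed monodromy. We use a different open book and a handlebody that is not invariant, which is what allows $X$ to be arbitrary. The technique of compressing a trisection along a disk in one handlebody, and reading the result as a surgery on the union of the other two, is used by Aranda and Zupan~\cite{AZ}.
\end{remark}

Section~\ref{sec:prelim} fixes conventions and states the results we quote. Section~\ref{sec:tech} contains four lemmas about handlebodies. In Section~\ref{sec:book} we build the trisections, and in Section~\ref{sec:twist} we move $V$ in the curve complex. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:q} lists two questions.

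\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and oriented, and diffeomorphisms preserve orientation unless we say otherwise. A \emph{handlebody} is 3-dimensional, and a \emph{1-handlebody} is a copy of $\natural^k(S^1\times B^3)$.

A \emph{$(g;k_1,k_2,k_3)$-trisection} is a decomposition $X=X_1\cup X_2\cup X_3$ such that $X_i\cong\natural^{k_i}(S^1\times B^3)$ and
\[H_\alpha=X_3\cap X_1,\qquad H_\beta=X_1\cap X_2,\qquad H_\gamma=X_2\cap X_3\]
are genus-$g$ handlebodies with common boundary $\Sigma$~\cite{GK,MSZ}. We have $\chi(X)=2+g-k_1-k_2-k_3$. Two trisections of $X$ are \emph{diffeomorphic} if a diffeomorphism of $X$ carries each sector of one to the corresponding sector of the other. They are \emph{isotopic} if this diffeomorphism can be chosen isotopic to the identity. Connected sum with a genus-one trisection of $S^4$ raises $g$ and any one chosen $k_i$ by one.

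Every diffeomorphism of the boundary of a 1-handlebody extends over it~\cite{Cerf,LP}. Hence three handlebodies with common boundary whose pairwise unions are connected sums of copies of $S^1\times S^2$ determine a trisected 4-manifold.

\begin{lemma}\label{lem:N}
Each element of $\N(X)$ fixes the isotopy class of every trisection of $X$ and of every surface embedded in $X$. In particular, it acts trivially on $H_2(X)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be supported in a regular neighborhood of a graph. Since $\pi_1(X_1)\to\pi_1(X)$ is onto and homotopic graphs in a 4-manifold are isotopic, an ambient isotopy carries this neighborhood into the interior of $X_1$. Conjugating by the isotopy makes $\Psi$ preserve the trisection. By general position, we could instead carry the neighborhood off any given surface.
\end{proof}

Curves and arcs in surfaces are simple and essential, and the endpoints of an arc may slide along the boundary during an isotopy. We write $d$ for distance in the curve complex. A \emph{meridian} of a handlebody $V$ is a curve bounding a disk in $V$, and $\D(V)$ is the set of meridians. For a diffeomorphism $f$ of $\pd V$, let $f(V)$ be the handlebody with the same boundary and with meridians $f(\D(V))$.

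Suppose $W$ has genus at least two and one boundary component, and let $\hW$ be $W$ capped off with a disk. Capping does not increase distances between curves. An arc $e\subset W$ \emph{closes up} across the disk to a curve $\hat e\subset\hW$, which is essential. Disjoint arcs close up to curves that meet at most once, and so are at distance at most two.

Let $c$ be a multicurve in a closed surface, and let $e$ be an arc in a component of the surface cut along $c$. A curve or measured lamination \emph{contains} $e$ if, in minimal position, one of the arcs into which $c$ cuts it is isotopic to $e$. This is an open condition in the space $\PML$ of projective measured laminations, because a leaf segment of a limit is approximated by leaf segments of the converging laminations.

For a subsurface $Z$, let $d_Z$ denote the subsurface projection distance. We use the following theorems of Masur and Minsky.

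\begin{theorem}\cite{MM1,MM2,MM3}\label{thm:MM}
\begin{enumerate}
\item If $h$ is pseudo-Anosov on $Z$, there is $t>0$ such that $d_Z(x,h^nx)\ge t|n|$ for all curves $x\subset Z$ and all $n$.
\item There is a constant $B$, depending only on the ambient surface, with the following property. If $Z$ is a proper essential subsurface, possibly an annulus, and $d_Z(x,y)>B$, then every geodesic from $x$ to $y$ has a vertex that misses $Z$.
\item There is a constant $K$, depending only on the genus of $V$, such that every geodesic between two meridians of $V$ stays within distance $K$ of $\D(V)$.
\end{enumerate}
\end{theorem}

We have two sources of pseudo-Anosov maps. By Kra~\cite{Kra}, pushing a marked point around a filling loop is pseudo-Anosov. By Ivanov~\cite{Iva}, an infinite group of mapping classes that leaves no multicurve invariant contains a pseudo-Anosov element. Finally, we need

\begin{theorem}\cite{Hir}\label{thm:Hirose}
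A diffeomorphism of a surface bounding a handlebody in $S^4$ extends over $S^4$ if and only if it preserves the Rokhlin quadratic form on $H_1(\,\cdot\,;\Z/2)$. In particular, every diffeomorphism of such a surface has a positive power that extends.
\end{theorem}

\section{Technical lemmas}\label{sec:tech}

The first lemma is a version of a result of Masur and Schleimer on $I$-bundles~\cite[Section 12]{MS}. We include a short proof.

\begin{lemma}\label{lem:product}
Let $W$ have positive genus and one boundary component. Every meridian $m$ of $W\times[0,1]$ crosses $\pd W\times\{\frac12\}$, and it contains arcs in $W\times\{0\}$ and $W\times\{1\}$ whose projections to $W$ are disjoint up to isotopy.
\end{lemma}

\begin{proof}
The first claim holds because $W\times\{0\}$ and $W\times\{1\}$ are $\pi_1$-injective. Put $m$ in minimal position and make it vertical in $\pd W\times[0,1]$. A disk bounded by $m$ is then a polygon whose sides are, in cyclic order, bottom, vertical, top, vertical, and so on. Arrange for the height function on the disk to be Morse, with interior critical points at distinct heights.

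At a regular height $t$, the arcs of the level set pair off the vertical sides without crossing. An outermost arc therefore joins the two vertical sides adjacent to a single bottom or top side. Its projection to $W$ is homotopic, hence isotopic, to the projection of that side. Call $t$ \emph{low} if the level set has such an arc for a bottom side, and \emph{high} if it has one for a top side.

Every regular height is low or high. Heights near $0$ are low, and heights near $1$ are high. If some height is both, we are done. Otherwise, a low height and a high height are separated by a single critical point. The disk is two-sided, so the projections of the arcs at these two heights are obtained by pushing the critical level set to its two sides. They are disjoint.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $c$ be the boundary of a collection of disjoint separating meridian disks in a handlebody $V$. Any meridian $m$ that crosses $c$ contains an arc $e$ with both endpoints on one component of $c$ and with the following property. If the component of $\pd V\setminus c$ containing $e$ has only one boundary curve, then $\hat e$ is a meridian of the corresponding piece of $V$.
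\end{lemma}

\begin{proof}
Put $m$ in minimal position with $c$, and remove circles of intersection between a disk bounded by $m$ and the given disks. An outermost arc of intersection cuts off a subdisk lying in one piece. Let $e$ be the part of its boundary that lies in $m$.
\end{proof}

The next lemma is the argument of Kobayashi and Hempel~\cite{Kob,Hem}.

\begin{lemma}\label{lem:escape}
Let $\D$ be a set of curves in a closed surface of genus at least two. Let $h$ be a pseudo-Anosov map whose attracting lamination $\lambda$ is not in the closure of $\D$ in $\PML$. Then $d(h^nx,\D)\to\infty$ for every curve $x$. The hypothesis on $\lambda$ holds if $\lambda$ contains a finite set of arcs such that no curve of $\D$ contains them all.
\end{lemma}

\begin{proof}
Otherwise, for some $r$ and infinitely many $n$, there are sequences $h^nx=x^0_n,\dots,x^r_n\in\D$ in which consecutive curves are disjoint or equal. Pass to a subsequence so that $x^i_n\to\lambda^i$ in $\PML$. Then $\lambda^0=\lambda$, and consecutive $\lambda^i$ have intersection number zero. As $\lambda$ is minimal, filling, and uniquely ergodic, we get $\lambda^r=\lambda$, a contradiction. The last sentence follows because containing an arc is an open condition.
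\end{proof}

\begin{remark}\label{rmk:generic}
The closure of $\D(V)$ in $\PML$ is nowhere dense~\cite{Mas}, and attracting laminations are dense. So for any finite set of handlebodies with the same boundary, some $h$ satisfies Lemma~\ref{lem:escape} for all of their meridians at once.
\end{remark}

The last lemma is in the spirit of~\cite{Nam}.

\begin{lemma}\label{lem:pants}
Let $Q\subset\pd V$ be a pair of pants bounded by distinct curves $c_1,c_2,c_3$, and suppose $d(c_1,\D(V))>K+2$. A mapping class $\theta$ that extends over $V$ and preserves $Q$ and each $c_j$ is trivial.
\end{lemma}

\begin{proof}
Suppose $\theta$ has infinite order. Its canonical reduction system is nonempty and does not cross $c_1$. A power of $\theta$ either has a pseudo-Anosov component $Z$ or is a multitwist, in which case let $Z$ be one of its twisting annuli. Any curve missing $Z$ is within distance two of $c_1$, so a meridian $m$ cuts $Z$, and $d_Z(m,\theta^nm)$ is unbounded. By Theorem~\ref{thm:MM}(2), a geodesic between two meridians passes within distance two of $c_1$. This contradicts Theorem~\ref{thm:MM}(3).

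So $\theta$ has finite order, and it is realized by an isometry of a hyperbolic metric. The isometry preserves the geodesic pair of pants $Q$ and each boundary geodesic. It therefore fixes the common perpendicular from $c_1$ to $c_2$ in $Q$ pointwise. Since it preserves orientation, it is the identity.
\end{proof}

\section{Open books and trisections}\label{sec:book}

Let $F$ be a closed surface of genus $g\ge2$, let $D\subset F$ be a disk, and put $F^\circ=F-\operatorname{int}D$. Let $\rho$ be a rotation of order three of a round sphere. Remove three disks that are centered on the equator and permuted by $\rho$, leaving a pair of pants $Q$. Attach three copies of $F^\circ$ equivariantly to obtain
\[\hW=Q\cup F_1\cup F_2\cup F_3.\]
Then $\rho$ acts on $\hW$, carrying $F_j$ to $F_{j+1}$ by the identity of $F^\circ$. Indices are taken mod $3$. Put $c_j=\pd F_j$ and $c=c_1\cup c_2\cup c_3$.

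Remove a small invariant disk about the north pole to obtain $W$, and let $\delta=\pd W$. We view $P=Q\cap W$ as a round disk with three holes. Let $r\colon W\to W$ agree with $\rho$ outside a collar of $\delta$, fix $\delta$ pointwise, and satisfy $r^3=t_\delta$. Here $t_x$ is the right-handed Dehn twist about $x$, and the direction of $\rho$ is chosen to match. Let $b\subset P$ be the convex curve enclosing $c_2$ and $c_3$. Define
\[\varphi=r\circ t_{c_1}\circ t_b^{-1},\]
with both twists supported in $P$. Let $Y$ be the open book with page $W$ and monodromy $\varphi$. The surfaces $F_j$ sweep out a copy of $F^\circ\times S^1$ in $Y$, where $S^1=\mathbb R/3\Z$. Let $Y_P$ be the closure of its complement.

\begin{lemma}\label{lem:book}
The monodromy $\varphi$ has the following properties.
\begin{enumerate}
\item Its extension $\hat\varphi$ to $\hW$ is isotopic to $\rho$ by an isotopy supported in $Q$.
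\item The map $\varphi^3$ is supported in $P$ and is pseudo-Anosov there. Hence the canonical reduction system of $\varphi$ is $c$.
\item The manifold $Y_P$ is a solid torus with meridian $\{\mathrm{pt}\}\times S^1$. Hence $Y=\pd(F^\circ\times D^2)\cong\#^{2g}(S^1\times S^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Q$, the curve $b$ is isotopic to $c_1$ across the north pole, which gives (1).

Filling the three holes of $P$ turns $\varphi$ into a 3-braid. For a suitable choice of standard generators, $r=\sigma_1\sigma_2$ and $t_b=\sigma_2^2$, while $t_{c_1}$ becomes trivial. The braid is thus $\sigma_1\sigma_2^{-1}$. It is pseudo-Anosov, which gives (2).

The manifold $Y_P$ is the exterior in $S^3$ of the closure of this braid, which is an unknot. The curve $\{\mathrm{pt}\}\times S^1$ is a longitude of the unknot, and we compute its framing, up to an overall sign. For the monodromy $r$, the closed braid and the longitude are $(3,1)$-curves on nested tori, so the framing is $3$. A twist about a curve enclosing $n$ holes puts a full twist into $n$ framed strands, and so adds $n^2$. The framing for $\varphi$ is therefore $3+1-4=0$, which gives (3).
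\end{proof}

Two pages $W_+$ and $W_-$ of $Y$ meet along the binding $\delta$ to form a Heegaard surface $\Sigma$ of genus $6g$. It bounds handlebodies $H_\alpha$ and $H_\beta$, each a copy of $W\times I$. Their product structures give maps $p_\alpha,p_\beta\colon W_+\to W_-$. We identify both pages with $W$ using $p_\alpha$, and we label them so that $p_\alpha^{-1}p_\beta=\varphi$.

Call a handlebody $V$ with $\pd V=\hW$ \emph{admissible} if $V\cup\rho(V)\cong\#^k(S^1\times S^2)$ for some $k$. Given such a $V$, let $H_\gamma=V_+\natural V_-$ be the handlebody bounded by $\Sigma$ in which $\delta$ bounds a disk $\Delta$ and each capped page $\hW_\pm$ bounds a copy $V_\pm$ of $V$. Attaching a thickened $\Delta$ to $H_\alpha$ or to $H_\beta$ yields $\hW\times I$. So $H_\gamma\cup H_\alpha$ is the double of $V$, and $H_\beta\cup H_\gamma\cong V\cup\rho(V)$. The three handlebodies therefore determine a $(6g;2g,k,3g)$-trisection $\T(V)$ of a 4-manifold $X(V)$.

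We now compress $\T(V)$ along $\Delta$. A neighborhood of $\Delta$ is a 2-handle attached to $X_1=F^\circ\times D^2$ along $\delta$ with the page framing. Let $A$ be the union of $X_1$ and this handle, and write
\[X(V)=A\cup_M E(V).\]
The manifold $A$ does not depend on $V$. By Lemma~\ref{lem:book}(1), we may identify $M=\pd A$ with the mapping torus
\[M=\hW\times\mathbb R\,/\,(x,t+1)\sim(\rho x,t)\;=\;M_Q\cup(F^\circ\times S^1),\]
where $M_Q$ is the mapping torus of $\rho|_Q$ and the capped pages are the fibers at $t=0$ and $t=\frac12$.

What remains of $X_2$ and $X_3$ is a pair of 1-handlebodies $E_2$ and $E_3$. They meet along $V_+\sqcup V_-$, and their union is $E(V)$. Equivalently, $E(V)$ is obtained from $M\times I$ by attaching thickened copies of $V$ along the two fibers and filling in two 1-handlebodies. By~\cite{LP}, this description determines $E(V)$ up to a diffeomorphism that is the identity on $M$.

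Next, suppose that $F$ is the central surface of a trisection $\Ss$ of $X$ with handlebodies $U_1,U_2,U_3$, where $U_{j-1}\cup U_j\cong\#^{k_j}(S^1\times S^2)$. Let $X^\circ$ be the complement of an open tubular neighborhood of $F$. Identify $\pd X^\circ$ with $F\times S^1$ so that $U_j$ meets it at angle $j-1\in\mathbb R/3\Z$. Define
\[V_0=U_1\natural U_2\natural U_3,\]
the handlebody obtained from the round ball by attaching $U_j$ along the disk bounded by $c_j$, so that $F_j\subset\pd U_j$. The summand of $\rho(V_0)$ at $F_j$ is $U_{j-1}$. So $V_0$ is admissible, with $k=k_1+k_2+k_3=g+2-\chi(X)$.

Let $R\cong S^1\times B^3$ be the mapping torus of $\rho$ on the round ball. Its boundary is $M_Q\cup(D\times S^1)$.

\begin{proposition}\label{prop:X}
There is a diffeomorphism $E(V_0)\cong R\cup_{D\times S^1}X^\circ$ that is the identity on $M$. Moreover, there is a diffeomorphism $X(V_0)\cong X$ that carries $A$ into a 1-handlebody.
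\end{proposition}

\begin{proof}
Cut $R\cup X^\circ$ into two parts. The first consists of $B^3\times[0,\frac12]\subset R$ and the three thickened handlebodies $U_j\times[j-1,j-\frac12]\subset X^\circ$. It is the 1-handlebody $V_0\times[0,\frac12]$. The second consists of the 4-ball $B^3\times[\frac12,1]$ and the three sectors of $\Ss$, each attached to it along a 3-ball. It is also a 1-handlebody. The two parts meet in copies of $V_0$ bounded by the fibers at $0$ and $\frac12$. This is the description of $E(V_0)$ given above.

It follows that $X(V_0)=(A\cup_{M_Q}R)\cup X^\circ$. Since $\delta\subset Y_P$, we have $A=(F^\circ\times D^2)\cup_{Y_P}C$, where $C$ is $Y_P\times I$ together with the 2-handle. Turned upside down, $C$ is $M_Q\times I$ with a 2-handle attached along the core of the surgery solid torus. This core meets each fiber $Q$ once. Hence the 2-handle cancels the 1-handle of $R$, and $C\cup_{M_Q}R$ is a 4-ball.

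By Lemma~\ref{lem:book}(3), the boundary $Y_P\cup(D\times S^1)$ of this ball is identified with $\pd(D\times D^2)$. The identification extends over the ball~\cite{Cerf}. Thus $A\cup R\cong F\times D^2$ by a diffeomorphism that is the identity on $F\times S^1$, and so $X(V_0)\cong X$. We orient $X(V_0)$ accordingly. The image of $A$ lies in $F\times D^2$, hence in a regular neighborhood of $U_1$, which is a 1-handlebody.
\end{proof}

\section{Twisting and distance}\label{sec:twist}

From now on, we take $\Ss=\Ss'\#\Ss''$. Here $\Ss'$ is a trisection of $X$ of genus at least two, and $\Ss''$ is a connected sum of at least three genus-one trisections of $S^4$. We choose these summands so that
\[k_1,\ k_2,\ k_3\ \text{ are distinct},\]
which is possible for every sufficiently large $g$. The connected sum curve $\varepsilon$ splits $F$ as $F'\cup F''$, and we place $D$ in the interior of $F'$. Let $T_1,T_2\subset F''$ be disjoint one-holed tori coming from two of the genus-one summands.

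A diffeomorphism $f$ of $\hW$ that commutes with $\rho$ induces a diffeomorphism $f\times\id$ of $M$. Let $\Gamma$ be the group of all such $f$ for which $f\times\id$ extends over $E(V_0)$. Similarly, let $\Gamma_F$ be the group of diffeomorphisms $u$ of $F$, equal to the identity near $D$, for which $u\times\id$ extends from $F\times S^1$ over $X^\circ$.

\begin{lemma}\label{lem:same}
If $f\in\Gamma$, then $f(V_0)$ is admissible, $\T(f(V_0))$ has the same parameters as $\T(V_0)$, and there is a diffeomorphism $X(f(V_0))\cong X(V_0)$ that is the identity on $A$.
\end{lemma}

\begin{proof}
Since $f$ commutes with $\rho$, we have $f(V_0)\cup\rho f(V_0)\cong V_0\cup\rho(V_0)$. The map $f\times\id$ extends over the two copies of $V_0$, and then over the two 1-handlebodies, to a diffeomorphism $E(V_0)\to E(f(V_0))$. By hypothesis it also extends to a diffeomorphism $E(V_0)\to E(V_0)$. Composing one with the inverse of the other gives $E(f(V_0))\cong E(V_0)$ relative to $M$.
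\end{proof}

\begin{lemma}\label{lem:elements}
The groups $\Gamma$ and $\Gamma_F$ contain the following elements.
\begin{enumerate}
\item If $f$ commutes with $\rho$ and extends over $V_0$, then $f\in\Gamma$. If $u$ is the identity near $D$ and extends over each $U_j$, then $u\in\Gamma_F$.
\item If $u\in\Gamma_F$, then the map $\tilde u$ that equals $u$ on each $F_j$ and the identity on $Q$ is in $\Gamma$.
\item Every diffeomorphism supported in the interior of $F''$ has a positive power in $\Gamma_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend over the handlebodies and then over the 1-handlebodies. For (2), use Proposition~\ref{prop:X} and extend by the identity on $R$.

For (3), view the capped surface $F''$ as the central surface of $\Ss''$ in $S^4$. By Theorem~\ref{thm:Hirose}, some power $v$ of the given map extends over $S^4$. The normal framing given by the trisection is the unique one for which every curve pushes off with linking number zero with the surface. The extension preserves this framing, so we may take it to be $v\times\id$ on a tubular neighborhood. It is then the identity on the 4-ball over the capping disk. Form the connected sum with $X$ along this ball, and extend by the identity.
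\end{proof}

Replace $T_i$ by a disk, drag the disk around a loop in the resulting closed surface, and put $T_i$ back. We call the resulting diffeomorphism of $F$ a \emph{push} of $T_i$. Since $\pd T_i$ bounds a disk in each $U_j$, every push extends over each $U_j$, as does $t_{\pd T_i}$. In particular, pushes along loops that miss $D$ belong to $\Gamma_F$.

\begin{lemma}\label{lem:F}
For every curve $x\subset F$, there is $u\in\Gamma_F$ such that $d(u(x),\D(U_j))\ge3$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
By Kra's theorem, a push of $T_i$ along a filling loop is pseudo-Anosov on the complement of $T_i$. Any curve with a finite orbit under it can be isotoped into $T_i$. No curve can be isotoped into both $T_1$ and $T_2$. So by Ivanov's theorem, $\Gamma_F$ contains a pseudo-Anosov map $h$. Let $\lambda$ be its attracting lamination. We will adjust $\lambda$ on each side of $\varepsilon$.

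By Remark~\ref{rmk:generic}, there is a non-separating curve $a\subset F'-D$ which, in the capped surface $F'$, has distance at least three from the meridians of all three handlebodies of $\Ss'$. Let $a'$ be a band sum of $a$ and $\pd T_1$ along an arc that misses $D$ and crosses $\varepsilon$ once. Then $\varepsilon$ cuts $a'$ into two essential arcs, and the arc $e'\subset F'$ closes up to $a$.

Up to twisting about $\pd T_1$, the map $\tau=t_{a'}t_a^{-1}$ is a push of $T_1$. So $\tau\in\Gamma_F$. As $n\to\infty$, the laminations $\tau^n(\lambda)$ converge in $\PML$ to a positive combination of $a$ and $a'$, which contains $e'$. Fix $n$ so large that $\tau^n(\lambda)$ contains $e'$.

This lamination is filling, so it also contains some arc $e''\subset F''$. By Remark~\ref{rmk:generic} and Lemma~\ref{lem:elements}(3), there is $v\in\Gamma_F$, supported in $F''$, such that $v(e'')$ closes up to a curve at distance at least three from the meridians of all three handlebodies of $\Ss''$. Put $h_1=(v\tau^n)h(v\tau^n)^{-1}\in\Gamma_F$. Its attracting lamination contains both $e'$ and $v(e'')$.

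No meridian of any $U_j$ contains both arcs. Indeed, by Lemma~\ref{lem:wave}, such a meridian would contain an arc in $F'$ or $F''$ that closes up to a meridian on that side. This arc would be disjoint from $e'$ or from $v(e'')$, giving distance at most two. By Lemma~\ref{lem:escape}, we may take $u$ to be a large power of $h_1$.
\end{proof}

\begin{proposition}\label{prop:far}
For every $\kappa$, there is $f\in\Gamma$ that acts trivially on $H_1(\hW;\Z/2)$ and satisfies $d(c_1,\D(f(V_0)))>\kappa$.
\end{proposition}

\begin{proof}
The quotient $\hW/\rho$ is $F$, with two branch points in $D$. Consider a push of $T_i$ along a loop that misses the branch points but may enter $D$. Lift the isotopy that drags the disk. After three circuits, each of the three lifted disks has returned to itself. So the cube of the push lifts to a map that commutes with $\rho$ and pushes the three copies of $T_i$ simultaneously. The boundaries of these copies bound disks in $V_0$, so the lift extends over $V_0$ and lies in $\Gamma$.

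Choose the loops to fill the complement of the branch points. As in Lemma~\ref{lem:F}, the two cubes generate a group that contains a pseudo-Anosov map of the twice-punctured surface. Its lift $h\in\Gamma$ is pseudo-Anosov on $\hW$, and its attracting lamination $\lambda$ is $\rho$-invariant.

Cut $\lambda$ along $c$. An arc in $Q$ is a \emph{seam} if it joins two different boundary curves and a \emph{wave} otherwise. Waves based at different boundary curves intersect. Since $\lambda$ is $\rho$-invariant, it contains no wave, and so it contains all three seams. It also contains copies of a single arc $e\subset F^\circ$ in $F_1$, $F_2$, and $F_3$. Apply Lemma~\ref{lem:F} to $\hat e$ to obtain $u$, and put $h_1=\tilde uh\tilde u^{-1}\in\Gamma$. The attracting lamination of $h_1$ contains the three seams and the three copies of $u(e)$.

Suppose a meridian of $V_0$ contains all six arcs, and consider the arc given by Lemma~\ref{lem:wave}. It is not a wave in $Q$, since a wave meets the seam joining the other two boundary curves. So it lies in some $F_j$, is disjoint from $u(e)$, and closes up to a meridian of $U_j$. This contradicts the choice of $u$.

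By Lemma~\ref{lem:escape}, $d(h_1^nc_1,\D(V_0))\to\infty$. Take $f=h_1^{-n}$, where $n$ is a large multiple of the order of $h_1$ on $H_1(\hW;\Z/2)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to find the symmetries of $\T(V)$ when $\D(V)$ is far from $c_1$. We begin by locating the arcs that $\varphi$ nearly fixes. Let $d_{\mathrm{arc}}$ be distance in the arc complex of $W$.

\begin{lemma}\label{lem:fixed}
There is a constant $\kappa_0$ such that every arc $e\subset W$ with $d_{\mathrm{arc}}(e,\varphi(e))\le10$ satisfies $d(\hat e,c_1)\le\kappa_0$ in $\hW$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:book}(2) and Theorem~\ref{thm:MM}(1), there is a positive multiple $n$ of three such that $d_P(x,\varphi^nx)>B$ for every curve $x\subset W$ that cuts $P$.

Let $x$ be a boundary curve, other than $\delta$, of a neighborhood of $e\cup\delta$. It is essential in $W$ and isotopic to $\hat e$ in $\hW$. Curves obtained in this way from disjoint arcs meet at most four times, so they lie a bounded distance apart. Since $d_{\mathrm{arc}}(e,\varphi^ne)\le10n$, a geodesic from $x$ to $\varphi^nx$ in the curve complex of $W$ has length bounded independently of $e$.

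Either $x$ misses $P$ or, by Theorem~\ref{thm:MM}(2), another vertex of this geodesic does. Such a vertex does not cross $c_1$. This bounds $d(x,c_1)$ in $W$, and hence in $\hW$.
\end{proof}

\begin{proposition}\label{prop:binding}
Suppose $V$ is admissible and $d(c_1,\D(V))>\kappa_0$. If a diffeomorphism $\psi$ of $\Sigma$ extends over each of $H_\alpha$, $H_\beta$, and $H_\gamma$, then $\psi(\delta)$ is isotopic to $\delta$.
\end{proposition}

\begin{proof}
Suppose not, and put $\delta'=\psi(\delta)$. Both curves separate $\Sigma$ into halves of equal genus, so $\delta'$ crosses $\delta$. Then $\psi^{-1}(\delta)$ also crosses $\delta$, and we can choose a non-separating curve $x_0\subset W_+$ that crosses $\psi^{-1}(\delta)$. Choose an arc in $W_+$ disjoint from $x_0$. The vertical disks over this arc in $H_\alpha$ and $H_\beta$ are bounded by meridians disjoint from $x_0$.

Applying $\psi$, we obtain a curve $x$ that crosses $\delta$ and is disjoint from $\delta'$, from a meridian $m_\alpha$ of $H_\alpha$, and from a meridian $m_\beta$ of $H_\beta$. By Lemma~\ref{lem:product}, both meridians cross $\delta$ as well.

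Let $e_+\subset W_+$ and $e_-\subset W_-$ be any arcs contained in $\delta'$. Using the arcs of $x$, we see that $e_\pm$ is within distance two of every arc of $m_\alpha$ and of $m_\beta$ in $W_\pm$. Lemma~\ref{lem:product}, applied to $H_\alpha$ and to $H_\beta$, now gives
\[d_{\mathrm{arc}}(e_+,e_-)\le5\qquad\text{and}\qquad d_{\mathrm{arc}}(\varphi(e_+),e_-)\le5.\]
So $\varphi$ moves each of $e_+$ and $e_-$ a distance at most $10$. By Lemma~\ref{lem:fixed}, every arc of $\delta'$, on either side of $\delta$, closes up to a curve within $\kappa_0$ of $c_1$.

However, $\delta'$ is a meridian of $H_\gamma=V_+\natural V_-$. By Lemma~\ref{lem:wave}, one of its arcs closes up to a meridian of $V$. This contradicts $d(c_1,\D(V))>\kappa_0$.
\end{proof}

Now apply Proposition~\ref{prop:far} with $\kappa=\max\{\kappa_0,K+2\}$, and set $V=f(V_0)$.

\begin{proposition}\label{prop:trivial}
Let $\psi$ be a diffeomorphism of $\Sigma$ that preserves $\delta$ and extends over each handlebody of $\T(V)$. Then $\psi$ preserves each page $W_\pm$ and induces the trivial mapping class on each $\hW_\pm$.
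\end{proposition}

\begin{proof}
In this proof, isotopies of pages need not fix the boundary pointwise, so homotopic diffeomorphisms of pages are isotopic. Each page includes into $H_\alpha$ and into $H_\beta$ as a homotopy equivalence.

Suppose $\psi$ preserves each page. Since it extends over $H_\alpha$ and $H_\beta$, we have $\psi p\simeq p\psi$ on $W_+$ for $p=p_\alpha$ and $p=p_\beta$. So $\psi$ induces the same class $\theta$ on both pages, and $\theta\varphi=\varphi\theta$. If instead $\psi$ exchanges the pages, then $\psi p\simeq p^{-1}\psi$ on $W_+$. In that case, the orientation-reversing class $\theta=p_\alpha^{-1}\psi|_{W_+}$ satisfies $\theta\varphi=\varphi^{-1}\theta$.

In both cases, $\theta$ preserves the canonical reduction system $c$, so it permutes the surfaces $F_j$. The capped map $\hat\theta$ satisfies $\hat\theta\rho=\rho^{\pm1}\hat\theta$. It extends over $V$, because $\psi$ extends over $H_\gamma$ and $\Delta$ is determined by its boundary.

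Take homology with $\Z/2$ coefficients, and let $L$ be the kernel of $H_1(\hW)\to H_1(V)$. Then $\hat\theta(L)=L$. Since $f$ acts trivially on homology, $L$ is also the kernel for $V_0$. Hence $L\cap\rho(L)\cap H_1(F_j)$ is the intersection of the kernels for $U_j$ and $U_{j-1}$, which has dimension $k_j$. The $k_j$ are distinct. So a map that permutes the $F_j$ and preserves $L\cap\rho(L)$ must preserve each $F_j$.

If $\psi$ exchanges the pages, then $\rho\hat\theta$ exchanges $L$ and $\rho(L)$, so it preserves each $F_j$. But it conjugates $\rho$ to $\rho^{-1}$, so it acts on the $F_j$ by a transposition. This is a contradiction. Thus $\psi$ preserves each page, and $\hat\theta$ preserves $L$, $\rho(L)$, and therefore each $F_j$. By Lemma~\ref{lem:pants}, $\hat\theta$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:X} and Lemma~\ref{lem:same}, we may regard $\T(V)$ as a trisection of $X$ with the stated parameters, in such a way that $A$ lies in a 1-handlebody. By Lemma~\ref{lem:N}, its stabilizer contains $\N(X)$.

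Conversely, an element of the stabilizer is represented by a diffeomorphism $\Psi$ that preserves each sector. It then preserves each handlebody and the orientation of $\Sigma$. By Proposition~\ref{prop:binding}, after an isotopy through diffeomorphisms preserving the trisection, $\Psi$ preserves $\delta$. After a further such isotopy, it preserves $\Delta$ and a regular neighborhood of $\Delta$.

Now $\Psi$ preserves each piece of the decomposition $X=A\cup E_2\cup E_3$. These pieces meet along four 3-manifolds, namely $V_+$, $V_-$, and two copies of $\hW\times I$. The four 3-manifolds meet along the surfaces $\hW_\pm$. By Proposition~\ref{prop:trivial}, $\Psi$ preserves each of these surfaces and is isotopic to the identity on it. The three sheets along $\hW_\pm$ trivialize its normal bundle. So an isotopy preserving the decomposition makes $\Psi$ the identity near $\hW_+\cup\hW_-$.

A diffeomorphism of a handlebody or of $\hW\times I$ that is the identity near the boundary is isotopic to the identity relative to the boundary~\cite{Wald,Cerf}. For $\hW\times I$, this uses that $\pi_1(\hW)$ has trivial center. We may therefore make $\Psi$ the identity on the four 3-manifolds and, by uniqueness of collars, on a neighborhood of their union.

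Then $\Psi$ is a product of three diffeomorphisms, supported in $A$, $E_2$, and $E_3$. The last two pieces are 1-handlebodies, and the first lies in one. Hence $[\Psi]\in\N(X)$.
\end{proof}

\begin{remark}
For large $g$, the three sectors of $\T(V)$ have different ranks. So the theorem is unaffected if isotopies are allowed to permute the sectors.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The first statement follows from Lemma~\ref{lem:N} and Theorem~\ref{thm:main}. They also show that if $\T$ is asymmetric and $\Psi,\Psi'$ act differently on $H_2(X)$, then $\Psi(\T)$ and $\Psi'(\T)$ are not isotopic. Complex conjugation on $\CP^2$ and the exchange of factors on $S^2\times S^2$ act nontrivially on $H_2$. For $\CP^2\#^2\overline{\CP}{}^2$ and the K3 surface, diffeomorphisms realize a finite-index subgroup of the isometry group of the intersection form~\cite{Wall,Bor}, and this group is infinite.
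\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
Baraglia~\cite{Bar} constructs a closed simply-connected 4-manifold $X$, a diffeomorphism $\Psi$ that is topologically isotopic to the identity, and an embedded surface $S$ such that the surfaces $\Psi^n(S)$, for $n\in\Z$, are pairwise not smoothly isotopic. By Lemma~\ref{lem:N}, no nonzero power of $\Psi$ lies in $\N(X)$. If $\T$ is an asymmetric trisection of $X$, the trisections $\Psi^n(\T)$ have the required properties.
\end{proof}

\section{Further questions}\label{sec:q}

The trisections in Theorem~\ref{thm:main} are unbalanced, and their genus is far from minimal. Stabilizing them destroys the product structures used in Proposition~\ref{prop:binding}, so our argument does not decide the following.

\begin{question}
Does every closed 4-manifold have a balanced asymmetric trisection? Does the K3 surface have an asymmetric trisection of genus $22$?
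\end{question}

The genus-one trisection of $\CP^2$ is invariant under complex conjugation, while by Corollary~\ref{cor:iff} some trisections of $\CP^2$ are not, even up to isotopy.

\begin{question}
What is the least genus of a trisection of $\CP^2$ that is not isotopic to its complex conjugate?
\end{question}

\end{document}
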